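\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\gr}{gr}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Regular Central Extensions and the Second Syzygy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cassidy and Shelton proved that the extending variable of a central extension
of a graded algebra $A$ is regular as soon as it is regular in degrees up to
the complexity of $A$. We give a short proof of this theorem, which constructs
no complex over the extension and uses no long exact sequence. It rests on
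factoring the standard presentation of the second syzygy of the trivial
$A$-module through the relations of the extension. The same argument produces
generators for the annihilator of the variable, and recovers the matrix
criterion and the Jacobi condition for PBW-deformations.
\end{abstract}

\maketitle

\section{Introduction}

Adding terms of lower degree to the relations of a graded algebra $A$ produces
a filtered algebra $U$, and one wants to know when $A$ can be recovered as
$\gr U$. The model case is the passage from a symmetric algebra to an
enveloping algebra, where the answer is the Jacobi identity. Braverman and
Gaitsgory \cite{BG} and Polishchuk and Positselski \cite{PP} showed that a
finite condition of the same kind is enough for every Koszul algebra. Berger
and Ginzburg \cite{BGZ} and Fl\o ystad and Vatne \cite{FV} did the same for
$N$-Koszul algebras. Cassidy and Shelton \cite{CS} then removed both the Koszul
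hypothesis and the requirement that the relations have a common degree, by
proving a regularity theorem for central extensions. The purpose of this paper
is to give a simpler proof of their theorem.

Fix a field $K$. Let $T=K\la x_1,\ldots,x_n\ra$ have its usual grading, and
put $V=T_1$ and $F^kT=T_{\le k}$. A \emph{graded $K$-algebra} will mean a
quotient $A=T/I$, where $r_1,\ldots,r_m$ is a minimal set of homogeneous
generators of the ideal $I$, each of degree at least $2$. A \emph{deformation}
of $A$ is an algebra $U=T/\la P\ra$, where $P=\{r_1+l_1,\ldots,r_m+l_m\}$ and
$\deg l_i<\deg r_i$. It is filtered by the images of the $F^kT$.

\begin{defn}
We call $U$ a \emph{PBW-deformation} if the natural surjection $A\to\gr U$ is
an isomorphism.
\end{defn}

Let $S=T[z]$, with $z$ central of degree $1$, and let $\phi:S\to T$ be
evaluation at $z=0$. Let $p_i\in S$ be the homogeneous element of degree
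$\deg r_i$ which becomes $r_i+l_i$ at $z=1$. Put $J=\la p_1,\ldots,p_m\ra$.
Then
\[
\phi(p_i)=r_i,\qquad \phi(J)=I,\qquad S/(J+zS)=A.
\]

\begin{defn}
The algebra $D=S/J$ is the \emph{central extension} of $A$ associated to $U$.
We say that $z$ is \emph{regular} in $D$ if multiplication by $z$ is injective
on $D$.
\end{defn}

Regularity of $z$ is equivalent to the PBW property (see Section 4). The range
of degrees in which it has to be tested is measured by an invariant introduced
in \cite{CS}.

\begin{defn}
The \emph{complexity} of $A$ is
\[
c(A)=\sup\{k\mid \Ext_A^{3,k}(K,K)\ne0\}-1,
\]
where $k$ is the internal degree. If $\Ext^3_A(K,K)=0$, that is, if $A$ has
global dimension at most $2$, then $c(A)=0$.
\end{defn}

\begin{thm}[{\cite[Theorem 1.5]{CS}}]\label{main}
Suppose that $c=c(A)$ is finite, and let $D$ be a central extension of $A$.
Then $z$ is regular in $D$ if and only if multiplication by $z$ is injective
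on $D_{\le c}$.
\end{thm}

The proof in \cite{CS} builds a candidate resolution of $K$ over $D$, computes
the homology of its reduction modulo $z$, and detects $\Ann_D(z)$ through two
long exact sequences. Ardizzoni, Saracco and \c Stefan \cite{ASS} extend this
strategy to more general base rings. Our proof replaces all of these steps by
one observation: \emph{$J/JS_+$ is a left $A$-module, whether or not $z$ is
regular}. This module maps onto $I/IV$, the second syzygy of $K$ over $A$. The
relations of $I/IV$ lie in degrees at most $c+1$, so a test in those degrees
shows that the two modules are isomorphic. Regularity follows by cancelling a
last letter.

The closest earlier argument known to us is the direct induction of Berger and
Ginzburg \cite[Theorem 3.4]{BGZ}, which follows the treatment of the quadratic
case in \cite{PP}. It applies when all relations have one degree $N$ and
$\Tor_3^A(K,K)$ is concentrated in degree $N+1$. The cancellation of a last
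letter (Lemma \ref{cancel}) is the homogenized form of their final step, and
the description of the second syzygy (Lemma \ref{syzygy}) is standard. The
bulk of their proof tracks the position of each relation inside a word and
treats non-overlapping relations by a separate calculation. Lemma \ref{factor}
makes this unnecessary, and allows arbitrary degrees. The underlying principle,
that flatness amounts to the lifting of syzygies, is classical in commutative
algebra \cite{Ar}.

With no assumption on $c(A)$, the argument also describes the failure of
regularity.

\begin{thm}\label{ann}
For every central extension $D$ of $A$, the two-sided ideal $\Ann_D(z)$ is
generated by a family of homogeneous elements, possibly zero, having
$\dim\Ext_A^{3,k+1}(K,K)$ members of degree $k$ for each $k$.
\end{thm}

Section 2 is the complete proof of Theorem \ref{main}; nothing in the later
sections is needed for it. In Section 3 we prove Theorem \ref{ann} with
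explicit generators and deduce the remaining regularity criteria of \cite{CS}.
Section 4 translates Theorem \ref{main} into a Jacobi condition, and Section 5
contains two examples.

We use one standard fact about minimal resolutions over a connected graded
algebra (see \cite[Chapter 1]{PP}). Suppose that
$Q^2\to Q^1\to Q^0\to K\to0$ is exact, that each $Q^i$ is graded free and
bounded below, and that the kernel of the map leaving $Q^i$ lies in $A_+Q^i$.
Then this sequence extends to a minimal graded free resolution of $K$, and
$Q^3$ has $\dim\Ext_A^{3,k}(K,K)$ basis elements of degree $k$.

\section{Proof of Theorem \ref{main}}

Since $I\cdot I\subset IT_+=IV$, the quotient $I/IV$ is a left $A$-module. Let
$Q^2$ be the free left $A$-module on generators $e_i$ of degree $\deg r_i$, and
define
\[
\delta:Q^2\to I/IV,\quad e_i\mapsto r_i,\qquad\qquad Z=\ker\delta .
\]

\begin{lemma}\label{syzygy}
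The $A$-module $Z$ is generated in degrees at most $c(A)+1$.
\end{lemma}

\begin{proof}
We have $T_+/IV=A\otimes V$, and $I/IV$ is the kernel of the multiplication map
$A\otimes V\to A$. Also $\delta$ is onto, since $I=\sum Tr_i+IV$. Hence
\begin{equation}\label{start}
0\to Z\to Q^2\to A\otimes V\to A\to K\to0
\end{equation}
is exact. No relation is linear, so $I/IV\subset A_+\otimes V$. By minimality
the $r_i$ are linearly independent modulo $VI+IV$, so $Z\subset A_+Q^2$. Thus
\eqref{start} begins a minimal resolution, and $Z$ is the image of $Q^3$.
\end{proof}

Now put
\[
H=JS_+=JV+zJ,\qquad W=J\cap zS=J\cap\ker\phi .
\]
Multiplication by $z$ is injective on $S$. It is therefore injective on $D_k$
exactly when $W_{k+1}=zJ_k$, and our goal is to show that $W=zJ$.

\begin{lemma}\label{factor}
The quotient $J/H$ is a left $A$-module, and the $A$-linear map
$\alpha:Q^2\to J/H$, $e_i\mapsto p_i$, satisfies $\alpha(Z)=(W+H)/H$.
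\end{lemma}

\begin{proof}
Since $J\subset S_+$ and $z$ is central, $(J+zS)J\subset JS_+=H$. So the left
action of $S$ on $J/H$ factors through $A$. As $\phi(J)=I$ and $\phi(H)=IV$,
the map $\phi$ induces an $A$-linear map $\beta:J/H\to I/IV$ with kernel
$(W+H)/H$, and $\delta$ is the composite
\[
Q^2\xrightarrow{\ \alpha\ }J/H\xrightarrow{\ \beta\ }I/IV .
\]
The map $\alpha$ is onto, because $J=\sum Sp_iS=\sum Sp_i+H$. Hence
$\alpha(Z)=\ker\beta$.
\end{proof}

\begin{lemma}\label{cancel}
If $J'$ is a graded ideal of $S$ and $W\subset JV+zJ'$, then $W\subset zJ'$.
\end{lemma}

\begin{proof}
Use induction on the degree, starting from $W_0=0$. Write $w\in W_k$ as
$\sum g_jx_j+zg$, with $g_j\in J_{k-1}$ and $g\in J'$. Applying $\phi$ gives
$\sum\phi(g_j)x_j=0$ in the free algebra $T$, so every $\phi(g_j)$ is zero.
Thus $g_j\in W_{k-1}\subset zJ'$, and $w\in zJ'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
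One direction is trivial. Suppose that $z$ acts injectively on $D_{\le c}$.
Then $W_{\le c+1}\subset zJ\subset H$, so by Lemma \ref{factor} the module
$\alpha(Z)=(W+H)/H$ vanishes in degrees at most $c+1$. By Lemma \ref{syzygy} it
is generated in those degrees, so it is zero. Hence $W\subset H=JV+zJ$, and
Lemma \ref{cancel} with $J'=J$ gives $W=zJ$.
\end{proof}

\begin{rmk}
The proof makes no comparison between $c$ and the degrees of the relations,
which may exceed $c$. Global dimension at most $2$ is the case $Z=0$.
\end{rmk}

\section{Proof of Theorem \ref{ann}}

In this section $c(A)$ may be infinite. The matrices below are those of
\cite[Section 3]{CS}. Extend \eqref{start} to a minimal resolution $Q$ of $K$,
choose homogeneous bases, and write elements as row vectors. Let $M_k$ be a
homogeneous matrix over $T$ representing $Q^k\to Q^{k-1}$, with
\[
M_1=(x_1,\ldots,x_n)^t,\qquad M_2M_1=(r_1,\ldots,r_m)^t .
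\]
The rows of $M_3$ then represent generators of $Z$. For $k\ge2$ the entries of
$M_kM_{k-1}$ lie in $I\subset J+zS$, so there are homogeneous matrices $f_k$
over $S$ with
\begin{equation}\label{fk}
M_kM_{k-1}+(-1)^kzf_k\equiv0\pmod J .
\end{equation}
Fix any such choice. Each $Q^k$ has finitely many basis elements below any
given degree, so each row of these matrices has finitely many nonzero entries.
For $k\ge3$ put
\[
\Theta_k=M_kf_{k-1}+f_kM_{k-2}.
\]
A row of $M_3$ representing an element of degree $d+1$ gives an entry of degree
$d$ in the column $\Theta_3$. So Theorem \ref{ann} is contained in the
following statement.

\begin{thm}\label{explicit}
The entries of $\Theta_3=M_3f_2+f_3M_1$ generate $\Ann_D(z)$ as a two-sided
ideal.
\end{thm}

\begin{proof}
The column $q=M_2M_1+zf_2$ has entries $q_i\in J$ with $\phi(q_i)=r_i$. Hence
$q_i-p_i\in W$, and its class in $J/H$ lies in $\alpha(Z)\subset A_+(J/H)$. By
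the graded Nakayama lemma the $q_i$ also generate $J/H$. So the proof of Lemma
\ref{factor} applies with $q_i$ in place of $p_i$, and shows that $(W+H)/H$ is
generated by the entries of
\[
M_3q=(M_3M_2-zf_3)M_1+z\Theta_3 .
\]
By \eqref{fk} the first summand has entries in $JV$. Let $J'$ be the ideal
generated by $J$ and the entries of $\Theta_3$. The display shows both that
$zJ'\subset W$ and that $W\subset JV+zJ'$. By Lemma \ref{cancel}, $W=zJ'$,
which says that $\Ann_D(z)=J'/J$.
\end{proof}

This also yields the full list of criteria in \cite[Theorem 3.6]{CS}. Let $C^k$
be the graded free $D$-module on the basis of $Q^k$, with $C^{-1}=0$. Put
$\hat Q^k=C^k\oplus C^{k-1}(-1)$, and map $\hat Q^k$ to $\hat Q^{k-1}$ by right
multiplication by
\[
\hat M_1=\begin{pmatrix}M_1\\ z\end{pmatrix},\qquad
\hat M_k=\begin{pmatrix}M_k&f_k\\ (-1)^{k-1}z\,\mathrm{Id}&M_{k-1}\end{pmatrix}
\quad(k\ge2).
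\]

\begin{thm}\label{criteria}
The following are equivalent.
\begin{enumerate}
\item $z$ is regular in $D$.
\item $\hat Q$ is a complex.
\item $\hat Q^3\to\hat Q^2\to\hat Q^1\to\hat Q^0$ is a complex.
\item $M_3f_2+f_3M_1=0$ in $D$.
\item $\hat Q$ is a minimal graded free resolution of $K$ over $D$.
\end{enumerate}
\end{thm}

\begin{proof}
By \eqref{fk}, over $D$ we have $\hat M_2\hat M_1=0$ and, for $k\ge3$,
\[
\hat M_k\hat M_{k-1}=\begin{pmatrix}0&\Theta_k\\0&0\end{pmatrix},\qquad
z\Theta_k=0 .
\]
So $(5)\Rightarrow(2)\Rightarrow(3)\Rightarrow(4)$, and Theorem \ref{explicit}
gives $(4)\Rightarrow(1)$.

Assume (1). Then every $\Theta_k$ vanishes in $D$, so $\hat Q$ is a complex,
and $(a,b)\mapsto a\bmod z$ is a surjective chain map $\hat Q\to Q$. Let
$(za,b)$ be a cycle of homological degree $k\ge1$ in its kernel. Then
$zaM_k+(-1)^{k-1}zb=0$, so $b=(-1)^kaM_k$ and
\[
(za,b)=\bigl(0,(-1)^ka\bigr)\hat M_{k+1}.
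\]
In homological degree $0$ we have $za=(0,a)\hat M_1$. The kernel is therefore
exact, and $\hat Q$ resolves $K$. Finally, $J_1=0$ and the entries of
$M_kM_{k-1}$ lie in $T_{\ge2}$, so \eqref{fk} shows that $f_k$ has no nonzero
constant entry. Hence $\hat Q$ is minimal.
\end{proof}

\section{Jacobi Conditions}

For completeness we derive the consequence for $U$, which is
\cite[Theorems 1.3 and 4.2]{CS}. Let $P_k\subset F^kT$ be the span of the
products $u(r_i+l_i)v$, where $u$ and $v$ are words and
$\deg u+\deg r_i+\deg v\le k$. Then $P_0=P_1=0$ and $\bigcup_kP_k=\la P\ra$.

\begin{thm}\label{jacobi}
The deformation $U$ is PBW if and only if $z$ is regular in $D$. When $c(A)$ is
finite, this happens if and only if
\begin{equation}\label{jac}
P_{k+1}\cap F^kT\subset P_k
\end{equation}
for $1\le k\le c(A)$.
\end{thm}

\begin{proof}
Evaluation at $z=1$ identifies $S_k$ with $F^kT$ and $J_k$ with $P_k$, and it
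turns multiplication by $z$ into the inclusion $F^kT\subset F^{k+1}T$. So
\eqref{jac} says that $z$ acts injectively on $D_k$. It holds automatically for
$k=0$. By descending from $P_j$ to $P_k$ one index at a time, we see that
\eqref{jac} holds for all $k$ if and only if
\begin{equation}\label{sat}
\la P\ra\cap F^kT=P_k\quad\text{for all }k.
\end{equation}

The degree $k$ components of the elements of $\la P\ra\cap F^kT$ form the
kernel of $T_k\to(\gr U)_k$, while those of the elements of $P_k$ form $I_k$.
Thus \eqref{sat} implies that $U$ is PBW. Conversely, if $U$ is PBW, then each
element of $\la P\ra\cap F^kT$ is congruent modulo $P_k$ to an element of
$\la P\ra\cap F^{k-1}T$, and \eqref{sat} follows by induction. This proves the
first assertion, and the second now follows from Theorem \ref{main}.
\end{proof}

\section{Examples}

The first example shows what the map $\alpha$ computes in the classical case.

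\begin{ex}
Let $A$ be the symmetric algebra of $V$, let $[\ ,\ ]$ be an alternating
bracket on $V$, and put $p_{ij}=x_ix_j-x_jx_i-z[x_i,x_j]$. By exactness of the
Koszul complex, $Z$ is generated by the cyclic sums
$x_ie_{jk}+x_je_{ki}+x_ke_{ij}$, where $e_{ji}=-e_{ij}$. Modulo $H=JV+zJ$,
\begin{align*}
\sum_{\rm cyc}x_ip_{jk}
&\equiv\sum_{\rm cyc}(x_ip_{jk}-p_{jk}x_i)
=-z\sum_{\rm cyc}\bigl(x_i[x_j,x_k]-[x_j,x_k]x_i\bigr)\\
&\equiv-z^2\sum_{\rm cyc}[x_i,[x_j,x_k]].
\end{align*}
So the Jacobi identity gives $\alpha(Z)=0$. Lemmas \ref{factor} and
\ref{cancel} then show that $z$ is regular, and Theorem \ref{jacobi} gives the
classical Poincar\'e--Birkhoff--Witt theorem.
\end{ex}

The second shows that the bound in Theorem \ref{main} is attained for every
$c\ge2$.

\begin{ex}
Let $A=K\la x,y\ra/\la x^N\ra$ with $N\ge2$. The left annihilator of $x^{N-1}$
is $Ax$, so we may take $M_2=(x^{N-1},0)$ and $M_3=(x)$, and $c(A)=N$. For the
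central extension defined by $p=x^N-z^{N-1}y$, take $f_2=-z^{N-2}y$ and
$f_3=(z^{N-2}y,0)$. Theorem \ref{explicit} gives
\[
\Ann_D(z)=\la z^{N-2}(yx-xy)\ra .
\]
This generator is nonzero in $D$, since $J_N=Kp$. Thus $z$ acts injectively on
$D_{\le N-1}$ but not on $D_N$.
\end{ex}

\end{document}
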